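\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Sharp Balance Bounds for Antimatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The {\em balance} of an antimatroid measures how evenly its basic words can be split by one comparison; for partial orders it is the subject of the $\frac13$--$\frac23$ conjecture. We determine how much balance can be guaranteed: $\Theta(\log\log n/\log n)$ for $n$ elements, and between $1/(d+1)$ and $2/d$ for convex dimension~$d$. We also show that a polylogarithmic number of initial elements forces the balance to be at least $\frac13$.
\end{abstract}

\section{Introduction}

When we sort items whose order is partly known, we would like each comparison to rule out a large fraction of the remaining possibilities. Whether such a comparison exists depends on the form of our prior knowledge. Antimatroids~\cite{KLS} describe knowledge of a very general form: the items appear one at a time, and an item that is ready to appear stays ready until it does.

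Formally, an {\em antimatroid} on a set $E$ of $n$ {\em letters} is a family of subsets of $E$, called {\em feasible sets}, satisfying the following axioms:
\begin{enumerate}
\item The empty set and $E$ are feasible.
\item The union of two feasible sets is feasible.
\item Every nonempty feasible set $S$ has a letter $x$ for which $S\setminus\{x\}$ is feasible.
\end{enumerate}
A letter $x\notin S$ is {\em available} at a feasible set $S$ if $S\cup\{x\}$ is feasible, and is {\em initial} if it is available at the empty set. A word of distinct letters is {\em feasible} if each of its prefixes forms a feasible set, and {\em basic} if in addition it uses all of $E$. We write $\Pr[x<y]$ for the probability that $x$ precedes $y$ in a uniformly random basic word. The {\em balance} of the antimatroid is
$$\delta=\max_{x\ne y}\,\min\bigl(\Pr[x<y],\Pr[y<x]\bigr).$$
We assume throughout that there is more than one basic word, so that $\delta>0$.

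Antimatroids arise in many ways:

\begin{description}
\item[{\bf Partial orders.}]
The lower sets of a partial order form an antimatroid. Its basic words are the linear extensions, and its initial letters are the minimal elements.

\medskip
\item[{\bf Graph searches.}]
In a connected rooted graph, let a vertex become available once one of its neighbors has been visited. The basic words are the orders in which the graph can be searched.

\medskip
\item[{\bf Elimination orderings.}]
In a chordal graph, let a vertex become available once its remaining neighbors form a clique. The basic words are the perfect elimination orderings.

\medskip
\item[{\bf Merges of words.}]
Take any collection of words, each with distinct letters, that together use all of $E$. The unions of their prefixes form an antimatroid, which they are said to {\em generate}. Every antimatroid is generated by its basic words. The least number of basic words that generate it is its {\em convex dimension}~\cite{ES}, which for a partial order is the width.
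\end{description}

The $\frac13$--$\frac23$ conjecture~\cite{Kis} asserts that $\delta\ge\frac13$ for partial orders. Linial~\cite{Lin} proved it for width two. Kahn and Saks~\cite{KS} proved $\delta\ge3/11$ for all partial orders, and the constant was improved by Brightwell, Felsner, and Trotter~\cite{BFT} and recently by Aires, Chan, Pak, and Panova~\cite{ACPP}. Aires~\cite{Air} has shown that $\delta$ tends to $\frac12$ as the width grows.

Eppstein~\cite{Epp} extended the conjecture to antimatroids. He proved it for convex dimension two, for height two, for antimatroids in which at least half of the letters are initial, and for the searches and elimination orderings of several classes of graphs. Berendsohn~\cite{Ber} showed that an antimatroid with $W$ basic words can be sorted with $O(\log W)$ comparisons, by a method that does not use balanced comparisons. The proof of Kahn and Saks relies on the convexity of the order polytope, which is lost for antimatroids, and the published bounds on their balance concern only special classes. In this paper we find the order of magnitude of the best general bound.

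\section{New Results}

Our first result concerns the number of letters. Every $n$-letter antimatroid has balance at least $(\frac16-o(1))\ln\ln n/\ln n$ (Theorem~\ref{size-lower}), and this is best possible up to a constant factor (Theorem~\ref{size-upper}). Thus the constant in the Kahn--Saks theorem must be replaced, for antimatroids, by $\Theta(\log\log n/\log n)$.

Second, we consider convex dimension. Every antimatroid of convex dimension $d$ has balance at least $1/(d+1)$ (Theorem~\ref{dim-lower}); the case $d=2$ is the theorem of Linial and Eppstein. This bound cannot be replaced by anything larger than $2/d$ (Theorem~\ref{dim-upper}). In particular the conjectured value $\frac13$ fails from dimension seven on. In contrast with partial orders, the worst case gets worse as the dimension grows.

Third, we ask how many initial letters are needed to force $\delta\ge\frac13$. We reduce Eppstein's bound of $n/2$ to $\log^{O(1)}n$ (Theorem~\ref{initial}). The examples of Theorem~\ref{size-upper} show that $\Omega(\log n/\log\log n)$ are necessary.

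Our methods have parallels in Eppstein and Falmagne's study of {\em media}~\cite{EF}. They orient all the transitions of a medium by the {\em content} of a single state. Adapting reverse search~\cite{AF}, they then obtain canonical paths by always applying the first effective token in a fixed list. We show that, in an unbalanced antimatroid, the content orientation chosen by majority vote defines a canonical path that random basic words can leave only slowly. The matching examples are reminiscent of their observation that two powersets meeting only in the empty set form a medium with a bottleneck. We build antimatroids whose basic words fall, in a similar way, into many equally large and nearly disconnected pieces.

\section{Preliminaries}

We begin with some standard facts about antimatroids. By the union axiom, a letter available at $S$ is available at every feasible superset of $S$ that does not contain it. We say that a letter is available {\em after} a feasible word if it is available at the set of letters of that word. The basic words beginning with a feasible word $u$ become, when $u$ is removed, the basic words of an antimatroid on the remaining letters. Its initial letters are those available after~$u$.

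In an antimatroid generated by a collection of words, $x$ is available at $S$ if and only if $x$ is the first letter outside $S$ in one of these words. Indeed, if $S\cup\{x\}$ is a union of prefixes then one of them contains $x$, and its earlier letters lie in $S$; the converse follows from the union axiom. So in convex dimension $d$, at most $d$ letters are available at once.

\begin{lemma}
\label{advance}
If $uvxw$ is a basic word and the letter $x$ is available after $u$, then $uxvw$ is a basic word.
\end{lemma}

\begin{proof}
Each prefix of $uxvw$ either has the same letters as a prefix of $uvxw$, or is the union of $ux$ with a prefix of $uv$.
\end{proof}

A medium~\cite{Fal,EF} is a system of states acted on by reversible {\em tokens}, and the content of a state is the set of tokens that can occur on shortest paths leading to it. Two media are associated with an antimatroid. In the first, the states are the feasible sets, and each token inserts or deletes a letter. In the second, the states are the basic words, and token $t_{xy}$ replaces an adjacent pair $yx$ by $xy$ whenever the result is basic. By Lemma~\ref{advance}, one basic word can be changed into another by repeatedly advancing the first letter of the target that is not yet in place, so this medium lies isometrically in the medium of all permutations. In the latter, the content of a permutation $Q$ consists of the tokens $t_{xy}$ for which $x$ precedes $y$ in $Q$.

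The next lemma says that, when the balance is small, the tokens favored by a majority of the basic words form the content of a single permutation. This permutation need not be a basic word.

\begin{lemma}[Eppstein~\cite{Epp}]
\label{majority}
If $\delta<\frac13$, there is a total order $\prec$ on the letters such that $\Pr[y<x]\le\delta$ whenever $x\prec y$.
\end{lemma}

\begin{proof}
Orient each pair in its more likely direction. If three pairs formed a cycle, every word would disagree with one of them, giving $3\delta\ge1$.
\end{proof}

Let $p(x)\in\{1,\ldots,n\}$ denote the position of $x$ in a random basic word. An initial letter is at least as likely to occur early as late; this monotonicity was also used by Linial~\cite{Lin} and Eppstein~\cite{Epp}. We need it in a multiplicative form.

\begin{lemma}
\label{window}
If $y$ is initial, $x\ne y$, and $\rho\ge1$, then
$$\Pr[\,p(y)\le\rho\,p(x)\,]\le\rho\Pr[y<x].$$
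\end{lemma}

\begin{proof}
Fix the order of the letters other than $y$, and let $x$ be the $i$th of them. By Lemma~\ref{advance}, the positions at which $y$ can be inserted to form a basic word are $1,\ldots,w$ for some $w\ge0$. Of these, $\min(w,i)$ place $y$ before $x$, and $\min(w,\lfloor\rho i\rfloor)\le\rho\min(w,i)$ give $p(y)\le\rho\,p(x)$. Sum over the orders of the other letters.
\end{proof}

\section{Canonical Paths}

Suppose that $\delta<\frac13$. We list the insertion tokens in the order $\prec$, and walk through the medium of feasible sets by always applying the first one that is effective. This {\em canonical path} spells a basic word $x_1x_2\ldots x_n$, in which $x_t$ is the $\prec$-first letter available after $x_1\ldots x_{t-1}$. We show that it leads, while it is still likely, to a state with many available letters.

\begin{lemma}
\label{canonical}
Suppose that $\delta<\frac13$ and $\delta\le\theta<1$. Then there is a feasible word $u$ that begins more than a $\theta$ fraction of the basic words, and after which at least $(1-\theta)/\delta$ letters are available.
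\end{lemma}

\begin{proof}
Let $q_t$ be the probability that a basic word begins with $x_1\ldots x_t$. Then $q_0=1$. Also $q_n\le\delta$, because some pair of letters occurs in both orders, and each of these orders is at least as likely as a single word. Let $T$ be the least index with $q_T\le\theta$, let $u=x_1\ldots x_{T-1}$, and let $k$ letters be available after $u$.

A basic word that does not begin with $ux_T$ begins with $x_1\ldots x_{t-1}y$, for some $t\le T$ and some $y\ne x_t$. We say that it {\em leaves by} $y$. We claim that $y$ does not occur in $u$. Otherwise $y=x_s$ with $t<s<T$. Then $y$ is available after $x_1\ldots x_{s-2}$, so $x_{s-1}\prec y$. By Lemma~\ref{advance} we may exchange $x_{s-1}$ and $y$ in every basic word beginning with $x_1\ldots x_s$. This gives $q_s\le\Pr[y<x_{s-1}]\le\delta\le\theta$, contrary to the choice of $T$. Therefore $y$ is one of the $k$ letters available after~$u$.

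If $y\ne x_T$, then $x_T\prec y$, and every word leaving by $y$ has $y$ before $x_T$. If $y=x_T$, then $t<T$, so $y$ is available after $x_1\ldots x_{T-2}$ and $x_{T-1}\prec y$; every word leaving by $y$ now has $y$ before $x_{T-1}$. In both cases the probability of leaving by $y$ is at most $\delta$. Hence $1-\theta\le1-q_T\le k\delta$.
\end{proof}

\begin{theorem}
\label{dim-lower}
Every antimatroid of convex dimension $d$ has balance at least $1/(d+1)$.
\end{theorem}

\begin{proof}
There is more than one basic word, so $d\ge2$, and we may assume that $\delta<\frac13$. Lemma~\ref{canonical} with $\theta=\delta$ gives $d\ge(1-\delta)/\delta$.
\end{proof}

Letters that become available together can avoid being balanced only by occurring on very different time scales. A short word does not have room for many such scales.

\begin{theorem}
\label{size-lower}
Every antimatroid with $n$ letters satisfies
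$$6\,\delta\ln n\ge\ln\frac1{2e\delta}.$$
In particular, $\delta\ge(\frac16-o(1))\ln\ln n/\ln n$.
\end{theorem}

\begin{proof}
If $\delta\ge\frac14$ the right side is negative. Otherwise let $\varepsilon=2\delta<\frac12$, and apply Lemma~\ref{canonical} with $\theta=\frac12$. We obtain a word $u$, and letters $y_1\prec\cdots\prec y_k$ available after it, with $k\ge1/\varepsilon$. Condition on the prefix $u$, and count positions from its end. The letters $y_i$ are then initial, and $\Pr[y_{i+1}<y_i]\le\varepsilon$.

Let $V_i=\ln\bigl(p(y_{i+1})/p(y_i)\bigr)$. By Lemma~\ref{window}, $\Pr[V_i\le s]\le\varepsilon e^s$ for $s\ge0$. So the positive part of $V_i$ has expectation at least
$$\int_0^{\ln(1/\varepsilon)}(1-\varepsilon e^s)\,ds\ \ge\ \ln(1/\varepsilon)-1.$$
Its negative part is at most $\ln n$, and is nonzero with probability at most $\varepsilon$. The sum $V_1+\cdots+V_{k-1}$ telescopes and is at most $\ln n$. Since $k-1\ge1/(2\varepsilon)$,
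$$\ln(1/\varepsilon)-1-\varepsilon\ln n\ \le\ \frac{\ln n}{k-1}\ \le\ 2\varepsilon\ln n,$$
which is the stated inequality. For the last assertion, either $\delta\ge\ln\ln n/\ln n$, or $\ln(1/(2e\delta))\ge(1-o(1))\ln\ln n$.
\end{proof}

\section{Initial Letters}

For partial orders, the effect of having many minimal elements has been studied by Koml\'os~\cite{Kom} and by Aires and Kahn~\cite{AK}. For antimatroids we combine Lemma~\ref{window} with a standard entropy increment argument. We use the chain rule for mutual information, and Pinsker's inequality: two distributions at total variation distance $\Delta$ have relative entropy at least $2\Delta^2$, in natural units~\cite{CT}.

\begin{theorem}
\label{initial}
Let $m=1+\lfloor\log_{3/2}n\rfloor$. Every $n$-letter antimatroid with at least $2m^{200}$ initial letters has balance at least $\frac13$.
\end{theorem}

\begin{proof}
Suppose that $\delta<\frac13$. Choose initial letters $y_0\prec\cdots\prec y_{2^t-1}$, with $t$ as large as possible. Define the {\em level} of a letter to be $\lambda(x)=\lfloor\log_{3/2}p(x)\rfloor$; it takes at most $m$ values. Let $x\prec y$ be initial. By Lemma~\ref{window}, $\Pr[\lambda(y)\le\lambda(x)]\le\frac32\delta<\frac12$, while $\Pr[\lambda(y)<\lambda(x)]\le\delta<\frac13$. So the expected sign of $\lambda(y)-\lambda(x)$ exceeds $\frac16$.

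Let $\pi$ be the random basic word. Independently choose a uniform index $i<2^t$, with bits $b_1,\ldots,b_t$ listed from the most significant, and let $L=\lambda(y_i)$. By the chain rule,
$$\sum_{j=1}^t I(b_j;L\mid\pi,b_1,\ldots,b_{j-1})\le\ln m.$$
Fix $j$. Given $\pi,b_1,\ldots,b_{j-1}$, let $\mu_0$ and $\mu_1$ be the distributions of $L$ when $b_j=0$ and $b_j=1$, and let $\Delta$ be their total variation distance. For distributions $\mu$ and $\nu$ put $\sigma(\mu,\nu)=\sum_{a,b}\mu(a)\nu(b)\,\mathrm{sign}(b-a)$. Since $\sigma(\mu_0,\mu_0)=0$, we have $\sigma(\mu_0,\mu_1)\le2\Delta$. By the previous paragraph, the expectation of $\sigma(\mu_0,\mu_1)$ exceeds $\frac16$. So that of $\Delta$ exceeds $\frac1{12}$.

The $j$th term of the sum is the expected average relative entropy of $\mu_0$ and $\mu_1$ with respect to $(\mu_0+\mu_1)/2$. By Pinsker's inequality it is at least the expectation of $\Delta^2/2$, which exceeds $1/288$. Therefore $t\le288\ln m$ and $2^t\le m^{200}$, so there are fewer than $2m^{200}$ initial letters.
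\end{proof}

\section{Phases}

We now turn to examples. We want nearly all basic words to be divided equally among $d$ {\em phases}, with each letter out of place in only a few phases. The difficulty is that availability depends only on the set of letters used, and is never lost. A word can therefore remember its phase only by leaving some letters unused. We reward it for doing so with a long tail, into which the unused letters may be inserted in many ways.

The construction takes the following data:
\begin{itemize}
\item A set $X$ of letters, and a subset $Y\subset X$ of {\em triggers}.
\item Disjoint subsets $F_1,\ldots,F_d$ of $X\setminus Y$, of a common size $f\ge1$, where $d\ge2$.
\item For each $j$, a word $\Gamma_j$ that lists $X\setminus F_j$.
\item A {\em tail} $Z$, which is a word of $N$ further letters.
\end{itemize}
A {\em $j$-word} consists of $\Gamma_j$ followed by any arrangement of $F_j\cup Z$ that keeps $Z$ in order. Our antimatroid is generated by all the $j$-words, for all $j$, together with the one-letter words formed by the triggers.

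We say that $\Gamma_k$ {\em supplies} a letter of a word if, when that letter is used, it is the first unused letter of $\Gamma_k$. An {\em opening of type $(j,s)$} is a word of distinct letters of $X$ that contains all letters of $\Gamma_j$ and exactly $s$ letters of $F_j$, and in which every letter is a trigger or is supplied by some $\Gamma_k$. Openings are feasible words. Let $W(j,s)$ be the number of openings of type $(j,s)$.

The following lemma bounds the balance by comparing the basic words with the content of one reference permutation.

\begin{lemma}
\label{phases}
Fix a reference order on $X$, and sets $D_j$ with $F_j\subseteq D_j\subseteq X$, such that each letter lies in at most $c$ of the sets $D_j$. Suppose that, for each $j$, exactly $R$ openings of type $(j,0)$ are designated as {\em regular}, and that deleting $D_j$ from any of them leaves the other letters in reference order. If
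$$\sum_{s=0}^f W(j,s)N^{-s}\le(1+\eta)R$$
for each $j$, then the balance is at most $2c/d+\eta$.
\end{lemma}

\begin{proof}
Until some $\Gamma_j$ is exhausted, the only available letters are the triggers and the first unused letters of the words $\Gamma_k$. So every basic word begins with an opening. After an opening of type $(j,s)$, the remaining letters may be used in exactly those orders that keep $Z$ in order. There are $(N+f-s)!/N!\le gN^{-s}$ such orders, where $g=(N+f)!/N!$. Hence there are at most $(1+\eta)dRg$ basic words.

Say that a basic word is in {\em phase} $j$ if it begins with a regular opening of type $(j,0)$. Each phase contains exactly $Rg$ words, and the phases are disjoint because the first $|X|-f$ letters determine $j$. So each phase has probability at most $1/d$, and a word lies in no phase with probability at most $\eta$.

Append $Z$ to the reference order. A word in phase $j$ can disagree with this order on a pair of letters only if one of the two belongs to $D_j$. For a given pair, this is true of at most $2c$ phases.
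\end{proof}

In our first example each $F_j$ is a single letter, a {\em lock}, that keeps the other words $\Gamma_k$ from advancing for as long as it stays unused.

\begin{theorem}
\label{dim-upper}
For every $d\ge2$ and $\eta>0$, there is an antimatroid of convex dimension $d$ with balance at most $2/d+\eta$.
\end{theorem}

\begin{proof}
Let $\ell$ be a large integer. The set $X$ consists of triggers $y_1,\ldots,y_d$, locks $a_1,\ldots,a_d$, and the letters of $d$ disjoint words $C_1,\ldots,C_d$ of length $\ell^{d-1}$, called {\em blocks}. Let $F_j=\{a_j\}$. The word $\Gamma_j$ has four parts:
\begin{enumerate}
\item The trigger $y_j$.
\item The locks other than $a_j$, in order.
\item The block $C_j$ with the other triggers inserted into it. For $1\le r<d$, the $r$th of these triggers directly follows letter number $\ell^r$ of $C_j$.
\item The other blocks, in order.
\end{enumerate}
The $d$ words $\Gamma_jZa_j$ generate the antimatroid: each trigger begins one of them, and any prefix of a $j$-word that contains $a_j$ is the union of a prefix of $\Gamma_jZ$ with $\Gamma_k$, for any $k\ne j$. As there are $d$ initial letters, the convex dimension is $d$.

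We form a regular opening from $\Gamma_j$ by moving the $r$th inserted trigger, for each $r$, to just after one of the letters numbered $\ell^{r-1}+1,\ldots,\ell^r$ in $C_j$. Thus $R=\prod_{r=1}^{d-1}(\ell^r-\ell^{r-1})$. The reference order lists the locks, then the triggers, then the blocks. We take $D_j=\{y_j,a_j\}\cup C_j$, so that $c=1$.

Consider any opening of type $(j,0)$. It does not use $a_j$, which precedes all block letters in $\Gamma_k$ for $k\ne j$. So all block letters are supplied by $\Gamma_j$, and occur in its order. Call the part before the first block letter the {\em head}; it contains $y_j$ and all locks but $a_j$. If the head has no other trigger, then no other $\Gamma_k$ has passed its first letter, and the head must be the first two parts of $\Gamma_j$. In any case the number of possible heads is bounded by some $K$ depending only on $d$.

Given the head, the opening is determined by the positions of the remaining triggers. The $r$th inserted trigger precedes the block letter that follows it in $\Gamma_j$, so its position is at most $\ell^r+2d$. A head containing an inserted trigger removes one of these choices. Therefore
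$$W(j,0)\le\Bigl(1+\frac K\ell\Bigr)\prod_{r=1}^{d-1}(\ell^r+2d),$$
which is at most $(1+\eta/2)R$ when $\ell$ is large. Finally $W(j,1)\le|X|!$, so we may choose $N$ large enough that $W(j,1)/N\le\eta R/2$, and apply Lemma~\ref{phases}.
\end{proof}

\section{Short Tails}

The examples of Theorem~\ref{dim-upper} are too large to match Theorem~\ref{size-lower}. Using a lock early lets the blocks interleave in exponentially many ways, and only an exponentially long tail can outweigh this. To reach $n=d^{O(d)}$, we spread locks through all of the blocks, so that each lock used early gains only a factor of $d^{O(d)}$.

Let $d\ge3$, and let $h_r=d^{7d+3r}$ for $0\le r\le2d$. A {\em row} is a word of $d$ new letters, colored $1,\ldots,d$ in that order, and a {\em block} is now a concatenation of rows. {\em Stage} $0$ is a single block of $h_0$ rows. For $1\le r\le2d$, stage $r$ consists of $d$ blocks $C_{r,1},\ldots,C_{r,d}$, each of $h_r$ rows. The set $X$ consists of all these {\em colored} letters, together with triggers $y_1,\ldots,y_{2d}$.

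For $1\le j\le d$, let $F_j$ be the set of letters of color $j$, and let $j^*=2d+1-j$. We form $\Gamma_j$ as follows:
\begin{enumerate}
\item Write $y_jy_{j^*}$, and then stage $0$.
\item For $r=1,\ldots,2d$ in turn, write $C_{r,j}$, then $y_r$ unless $r\in\{j,j^*\}$, and then the other blocks of stage $r$ in order.
\item Erase all letters of color $j$.
\end{enumerate}

Block $C_{r,j}$ contributes $m_r=(d-1)h_r$ letters to $\Gamma_j$. We form a regular opening from $\Gamma_j$ by putting its first two letters in either order, and moving each other trigger $y_r$ to just after one of these $m_r$ letters. The number of regular openings is
$$R=2\prod_{r\ne j,j^*}m_r.$$
This does not depend on $j$, because $m_jm_{j^*}$ does not; that is the reason for giving each phase two triggers.

The reference order is stage $0$, $y_1$, stage $1$, $y_2$, stage $2$, and so on. Let $D_j$ consist of $F_j$, the triggers $y_j$ and $y_{j^*}$, and all the blocks $C_{r,j}$. Deleting $D_j$ from a regular opening leaves the other letters in reference order, and each letter lies in at most $c=2$ of the sets $D_j$.

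Let $B_r$ be the total number of triggers and of letters in stages $0,\ldots,r$. Summing a geometric series gives
$$B_r\le2d^2h_r,\qquad |X|=B_{2d}\le d^{14d}.$$

\begin{lemma}
\label{no-locks}
$W(j,0)\le(1+d^{-d})\,e^{6/d}R$.
\end{lemma}

\begin{proof}
The first row of stage $0$ contains a letter of color $j$, which an opening of type $(j,0)$ does not use. So no $\Gamma_k$ with $k\ne j$ supplies a colored letter outside this row. All such letters are supplied by $\Gamma_j$, and occur in its order.

Call the part of the opening before the first of them the head. It contains $y_j$, $y_{j^*}$, and the $d-1$ letters of the first row that are not of color $j$. If it contains no other trigger, its colored letters are all supplied by $\Gamma_j$, and there are two possibilities for it. In any case it is a word of distinct letters from a set of size $3d-1$, so there are at most $(3d)^{3d}\le d^{6d}$ heads.

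Given the head, the opening is determined by the positions of the remaining triggers. Trigger $y_r$ precedes the colored letter that follows it in $\Gamma_j$, so its position is at most $B_{r-1}+m_r\le(1+3/d^2)m_r$. A head containing a third trigger removes one of these factors, each of which is at least $h_0=d^{7d}$. Therefore
$$W(j,0)\le(2+d^{-d})\prod_{r\ne j,j^*}(1+3/d^2)m_r,$$
and the result follows.
\end{proof}

\begin{lemma}
\label{some-locks}
For $s\ge1$, $W(j,s)\le d^{73ds}R$.
\end{lemma}

\begin{proof}
Given an opening of type $(j,s)$, delete the triggers and the letters of color $j$, and call the result $w$. Let $\Gamma'_k$ be the result of the same deletions in $\Gamma_k$. A letter of $w$ is {\em in turn} if it is the first letter of $\Gamma'_j$ that does not occur earlier in $w$; we give it the label $0$. Any other letter was supplied by some $\Gamma_k$ with $k\ne j$. It is then the first letter of $\Gamma'_k$ that does not occur earlier in $w$, and we give it the label $k$. The sequence of labels determines $w$.

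We claim that at most $2ds$ labels are nonzero, and that all of these lie in the first $2d^5s$ positions. Suppose that a letter in row $i$ of a block $C$ is supplied by $\Gamma_k$, with $k\ne j$. Then the opening contains all letters of color $j$ in earlier stages, and in the first $i-1$ rows of $C$. So, if the opening contains $s_C$ letters of color $j$ from $C$, the letters of $C$ that are out of turn lie in its first $s_C+1$ rows.

Let $r$ be the last stage with a letter out of turn, or let $r=0$ if there is none. If $r=0$, the letters out of turn lie in the first $s+1$ rows of stage $0$, which contain at most $2ds$ letters. All later letters of $\Gamma'_j$ are in turn, so they follow these rows in $w$, and the claim holds. If $r\ge1$, then $s\ge h_{r-1}$, which exceeds the total number $2d^2+1$ of blocks. The number of letters out of turn is therefore at most $\sum_Cd(s_C+1)\le2ds$. Letters of later stages are in turn, so the letters out of turn lie in the first
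$$B_r\le2d^2h_r=2d^5h_{r-1}\le2d^5s$$
positions of $w$. This proves the claim.

It follows that the number of possibilities for $w$ is at most
$$\sum_{i\le2ds}\binom{2d^5s}{i}d^i
\ \le\ d^{12ds}\sum_{i}\binom{2d^5s}{i}d^{-5i}
\ \le\ d^{12ds}e^{2s}\ \le\ d^{13ds}.$$

To recover the opening from $w$, we specify the identities and positions of its $s$ letters of color $j$, in at most $|X|^{2s}$ ways, and the positions of the triggers. In every $\Gamma_k$, trigger $y_r$ precedes all colored letters of stages after $r$. So it also does in the opening, and its position is at most $B_r\le3d\,m_r$. The number of ways to place the triggers is thus at most
$$(3d)^{2d}\prod_{r=1}^{2d}m_r\le d^{4d}|X|^2R.$$
Multiplying these bounds, and using $s\ge1$ and $|X|\le d^{14d}$, gives the result.
\end{proof}

\begin{theorem}
\label{size-upper}
For every sufficiently large $n$, there is an $n$-letter antimatroid with balance $O(\log\log n/\log n)$. It has $\Omega(\log n/\log\log n)$ initial letters.
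\end{theorem}

\begin{proof}
Let $d$ be the largest integer with $2d^{74d}\le n$, so that $d=\Theta(\log n/\log\log n)$. Use the construction above with $N=n-|X|\ge d^{74d}$. By Lemmas~\ref{no-locks} and~\ref{some-locks},
$$\sum_{s\ge0}W(j,s)N^{-s}\le\Bigl((1+d^{-d})e^{6/d}+\sum_{s\ge1}d^{-ds}\Bigr)R=\bigl(1+O(1/d)\bigr)R.$$
Lemma~\ref{phases} bounds the balance by $O(1/d)$. The $2d$ triggers are initial.
\end{proof}

\section{Conclusions}

We have determined the worst-case balance of antimatroids to within a constant factor, in terms of either their size or their convex dimension. The constants themselves remain open. In particular, we do not know whether the bound for dimension $d$ is closer to $1/d$ or to $2/d$, or whether $\delta\ge\frac13$ holds in dimensions three through six. The exponent in Theorem~\ref{initial} is surely not the best possible; are $O(\log n)$ initial letters enough?

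Our examples depend on letters that can become available in several alternative ways, so they have no bearing on the $\frac13$--$\frac23$ conjecture for partial orders. They also depend on letters that must wait for many others at once, which cannot happen in a graph search. Is there a constant lower bound on the balance for the searches of all graphs, or for the elimination orderings of all chordal graphs?

\raggedright
\end{document}
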